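\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\var}{\textup{-var}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Orthogonal expansions as geometric rough processes: the exact condition on the coefficients and the optimal path norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partial sums of $\sum_n c_nu_n$ form a geometric $2$-rough process for every Hilbert space valued orthonormal system $\{u_n\}$ if and only if the series converges almost everywhere for every real orthonormal system. This replaces the Menshov--Rademacher condition in a theorem of Lyons and Yang by a necessary and sufficient one. The reason is an identity: for any coefficients, the largest possible $L^2$ norm of the maximal function equals the largest possible $L^2$ norm of $\sup_f|\sum_n f_nc_nu_n|$, where $f$ runs over the finitely supported sequences of $2$-variation at most one. The latter is the strongest parametrisation free path norm which obeys a Menshov--Rademacher inequality. For the class of systems with bounded maximal operator, the exact condition is that $\{|c_n|^2\}$ has finite sum and finite entropy.
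\end{abstract}

\section{Introduction}

\begin{definition}
Let $(\Omega,\mathcal F,\mu)$ be a measure space and $\V$ a real Hilbert space. An orthonormal system is an orthonormal sequence $\{u_n\}_{n\ge1}$ in $L^2(\mu;\V)$. It is called real if $\V=\R$. Given numbers $c=\{c_n\}_{n\geq1}$, the partial sum process of $\sum_nc_nu_n$ is
\[
X_0:=0,\qquad X_n(\omega):=\sum_{k=1}^nc_ku_k(\omega).
\]
\end{definition}

The argument of $c_n$ can be absorbed in $u_n$, and a complex Hilbert space can then be regarded as a real one. So we take $c_n\ge0$ throughout.

\begin{definition}[Tandori norm]
Set
\[
M(c):=\sup\Big(\int_0^1\sup_n|X_n(\omega)|^2\,d\omega\Big)^{1/2}\in[0,\infty],
\]
the supremum being over all real orthonormal systems on $[0,1]$.
\end{definition}

The theorem of Menshov \cite{Me} and Rademacher \cite{Ra} says that $\sum_nc_nu_n$ converges a.e.\ for every orthonormal system as soon as
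\begin{equation}\label{MR}
W(c):=\sum_{n\ge1}(\log_2(n+1))^2c_n^2<\infty .
\end{equation}
The weight cannot be lowered in order, but (\ref{MR}) is not a necessary condition. For instance, it can be destroyed by inserting zeros in $c$. Tandori \cite{Ta} proved that the necessary and sufficient condition is $M(c)<\infty$. Paszkiewicz \cite{Pa} described these sequences explicitly and in terms of majorizing measures, and Bednorz \cite{Be} gave another proof of the latter description.

A second line of work keeps (\ref{MR}) and strengthens the conclusion. A.~Lewko and M.~Lewko \cite{LL} showed that (\ref{MR}) gives finite $2$-variation of $X$ almost everywhere. Lyons and Yang \cite{LY} controlled the area as well. In the notation recalled in Section 2, their main result is the following.

\begin{theorem}[Lyons--Yang]\label{thmLY}
Under (\ref{MR}), $\mathbf X=(X,A(X))$ is a geometric $2$-rough process for every orthonormal system, and $\int\|\mathbf X\|_{G^{(2)}}^2d\mu\le121\,W(c)$.
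\end{theorem}

Both papers also show that the weight $\log_2(n+1)$ suffices when the maximal operator of the system is bounded, as it is for Fourier series.

We make both the hypothesis and the conclusion of Theorem \ref{thmLY} optimal. The hypothesis becomes $M(c)<\infty$. The conclusion becomes finiteness of a norm $\|X\|_{U^2}$ which controls the $2$-variation and the area together. The two are linked by an equality, with no loss of constant. We also find the exact condition for the class of systems with bounded maximal operator.

The proof of the equality uses no dyadic decomposition. We write $M(c)$ as the maximum of a trace, and observe that the optimal quadratic form is the square root of a discrete Laplacian. Such a form turns out to be the mean of the sum of squared increments along a random partition. The first step is the standard duality for factorization through Hilbert space; see \cite{DMRST} for its use with the summation matrix. That the square root of a Laplacian is again a Laplacian is Bochner's subordination principle. Both facts are proved below in the form we need.

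\section{Geometric $2$-rough path and the space $U^2$}

\begin{notation}
Let $\N=\{0,1,\dots\}$. A path is a map $X:\N\to\V$ with $X_0=0$. Its increments are $x_n:=X_n-X_{n-1}$, and $X^N_n:=X_{\min(n,N)}$ is the path stopped at $N$. For integers $s\le t$ we write $(s,t]$ for $\{s+1,\dots,t\}$.
\end{notation}

\begin{definition}[$p$-variation]
For a function $\alpha(s,t)$ of integers $s\le t$ with values in a normed space,
\[
\|\alpha\|_{p\var}:=\sup_{k_0<\dots<k_r}\Big(\sum_{j=1}^r\|\alpha(k_{j-1},k_j)\|^p\Big)^{1/p}.
\]
We write $\|\alpha\|_{p\var,[a,b]}$ when the $k_j$ are confined to $[a,b]$. The $p$-variation of a sequence $f$ is that of $\alpha(s,t)=f_t-f_s$.
\end{definition}

The quantity $\|\alpha\|^p_{p\var,[a,b]}$ is superadditive in the interval. Hence a sequence of finite $2$-variation converges, and its $2$-variation on $[a,\infty)$ tends to zero as $a\to\infty$.

Fix any norm on $\V\otimes\V$ with $\|y\otimes z\|\le\|y\|\|z\|$, and put $[y,z]:=y\otimes z-z\otimes y$. The next definition is that of \cite{LY}.

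\begin{definition}[geometric $2$-rough process]
The area of a path $X$ is
\[
A(X)(s,t):=\frac12\sum_{s<i<j\le t}[x_i,x_j].
\]
The pair $\mathbf X=(X,A(X))$ is a geometric $2$-rough path if
\[
\|\mathbf X\|_{G^{(2)}}^2:=\|X\|_{2\var}^2+\|A(X)\|_{1\var}<\infty .
\]
A process for which this holds almost everywhere is a geometric $2$-rough process.
\end{definition}

\begin{definition}[$U^2$ norm]
For a path $X$,
\[
\|X\|_{U^2}:=\sup_f\Big|\sum_{n\ge1}\langle f_n,x_n\rangle\Big|,
\]
where $f=\{f_n\}_{n\ge1}$ runs over the finitely supported sequences in $\V$ with $\|f\|_{2\var}\le1$.
\end{definition}

For $\V=\R$, the completion of the finitely supported sequences in $2$-variation is the James space, and $\|X\|_{U^2}$ is the norm of $\{x_n\}$ in its dual. The notation comes from the atomic space $U^2$ of Koch and Tataru, whose duality with $2$-variation is treated in \cite{HHK}.

Testing with $f=v1_{(0,n]}$, $\|v\|=1$, gives
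\begin{equation}\label{sup}
\sup_n\|X_n\|\le\|X\|_{U^2}.
\end{equation}
Deleting or repeating terms of $f$ does not increase its $2$-variation. It follows that $\|X^N\|_{U^2}$ can be computed with $f$ supported in $(0,N]$, and that it increases to $\|X\|_{U^2}$. It also follows that $\|X\|_{U^2}$, like the other quantities above, is unchanged when zero increments are removed.

\section{Main Result}

\begin{theorem}\label{thmU}
For every sequence $c$ and every Hilbert space $\V\neq\{0\}$,
\begin{equation}\label{identity}
\sup_{\{u_n\}}\int_\Omega\|X\|_{U^2}^2\,d\mu=M(c)^2,
\end{equation}
where the supremum is over all $\V$-valued orthonormal systems. Moreover,
\begin{align}
M(c)^2&\le\sup_{\{u_n\}}\int_\Omega\|X\|_{2\var}^2\,d\mu\le4M(c)^2,\label{twovar}\\
M(c)^2&\le\sup_{\{u_n\}}\int_\Omega\|\mathbf X\|_{G^{(2)}}^2\,d\mu\le(4+2\sqrt2)M(c)^2.\label{rough}
\end{align}
\end{theorem}

\begin{theorem}\label{thmEq}
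For a sequence $c$ the following are equivalent.
\begin{itemize}
\item[(i)] $M(c)<\infty$.
\item[(ii)] For every orthonormal system, $\|X\|_{U^2}<\infty$ almost everywhere.
\item[(iii)] For every orthonormal system, $\mathbf X$ is a geometric $2$-rough process.
\item[(iv)] For every real orthonormal system on $[0,1]$, $\sum_nc_nu_n$ converges almost everywhere.
\item[(v)] $c\in\ell^2$, and the set $T=\{\sum_{k=1}^nc_k^2:n\ge0\}$ carries a probability measure $\rho$ with
\[
\sup_{t\in T}\int_0^{\|c\|_2}\rho\big([t-r^2,t+r^2]\big)^{-1/2}\,dr<\infty .
\]
\end{itemize}
When they hold, every orthonormal system has a single null set outside which $\sum_n\langle f_n,c_nu_n(\omega)\rangle$ converges for all sequences $f$ of finite $2$-variation.
\end{theorem}

The equivalence of (i), (iv) and (v) is due to Tandori and Paszkiewicz. What is new is that they imply (ii), (iii) and the last assertion. Theorem \ref{thmLY} is a special case, with a smaller constant.

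\begin{corollary}\label{corMR}
We have $M(c)\le(1+\sqrt2)W(c)^{1/2}$. Consequently $\int\|\mathbf X\|_{G^{(2)}}^2d\mu\le40\,W(c)$ for every orthonormal system.
\end{corollary}

The next theorem shows that $U^2$ cannot be replaced by a stronger norm.

\begin{definition}
Let $\mathcal P$ be the space of eventually constant paths in $\R^d$. A seminorm $\cN$ on $\mathcal P$ is parametrisation free if $\cN(X\circ\varphi)\le\cN(X)$ for every non-decreasing $\varphi:\N\to\N$ with $\varphi(0)=0$. We put
\[
\kappa(\cN):=\sup\Big\{\cN(a):a\in\mathcal P,\ \sum_n\|a_n\|^2\le1\Big\}\in[0,\infty].
\]
\end{definition}

The uniform norm, the $p$-variation norms and the $U^2$ norm are examples.

\begin{theorem}\label{thmOpt}
Let $\cN$ be parametrisation free. The least $C\in[0,\infty]$ such that
\begin{equation}\label{NM}
\|\cN(X)\|_{L^2(\mu)}\le C\,M(c)
\end{equation}
for all finitely supported $c$ and all $\R^d$-valued orthonormal systems is $\kappa(\cN)$. If $\kappa(\cN)<\infty$, then $\cN\le\kappa(\cN)\|\cdot\|_{U^2}$ on $\mathcal P$. If $\kappa(\cN)=\infty$, then (\ref{NM}) fails for every finite $C$ even with $W(c)^{1/2}$ in place of $M(c)$.
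\end{theorem}

The paths $a_j=(-1)^jk^{-1/2}1_{(0,k]}(j)$ show that $\kappa(\|\cdot\|_{2\var})\ge2$. So the constant $4$ in (\ref{twovar}) is best possible. It is also the best constant in (\ref{rough}) for real systems, whose area vanishes. For $\dim\V\ge2$ the best constant in (\ref{rough}) lies between $4$ and $4+2\sqrt2$, and we do not determine it.

Combined with a theorem of Pisier, our proof shows that (ii) need only be tested on one system.

\begin{corollary}\label{corRad}
Let $R$ be the partial sum process of $\sum_nc_n\varepsilon_n$, with independent symmetric signs $\varepsilon_n$. There is an absolute constant $\gamma>0$ with
\[
\gamma M(c)^2\le\E\|R\|_{U^2}^2\le M(c)^2,
\]
and $\|R\|_{U^2}=\infty$ almost surely if $M(c)=\infty$.
\end{corollary}

Finally we turn to the second theorem of \cite{LY}.

\begin{definition}
An orthonormal system has the Hardy property with constant $C$ if $\int\sup_{s\le t}\|\sum_{s<n\le t}a_nu_n\|^2d\mu\le C\sum_n|a_n|^2$ for all $a\in\ell^2$. For $c\in\ell^2$ put
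\[
\sigma(c):=\sum_nc_n^2,\qquad \cH(c):=\sum_{n:\,c_n\ne0}c_n^2\log_2\frac{\sigma(c)}{c_n^2}.
\]
\end{definition}

\begin{theorem}\label{thmH}
If $c\in\ell^2$ and $\{u_n\}$ has the Hardy property with constant $C$, then
\[
\int_\Omega\|\mathbf X\|_{G^{(2)}}^2d\mu\le3C\big(\sigma(c)+\cH(c)\big)\le9C\sum_n\log_2(n+1)\,c_n^2 .
\]
\end{theorem}

The bound in \cite{LY} is the last sum with the factor $604+26C$. The entropy $\cH(c)$ does not depend on the order of the coefficients, and its finiteness cannot be dispensed with for any sequence.

\begin{example}\label{exH}
For every $c\in\ell^2$ with $\cH(c)=\infty$, there is an $\R^2$-valued orthonormal system with the Hardy property, on a probability space, such that $\|X\|_{2\var}=\infty$ almost surely.
\end{example}

For $c\notin\ell^2$, independent signs give such an example. Thus $\mathbf X$ is a geometric $2$-rough process for every system with the Hardy property if and only if $c\in\ell^2$ and $\cH(c)<\infty$.

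\section{Proof of Theorem \ref{thmU} and Theorem \ref{thmEq}}

We begin with the deterministic consequences of a finite $U^2$ norm.

\begin{lemma}\label{lemPath}
Let $\|X\|_{U^2}<\infty$. Then
\[
\|X\|_{2\var}\le2\|X\|_{U^2},\qquad\|A(X)\|_{1\var}\le\sqrt2\,\|X\|_{2\var}\|X\|_{U^2},
\]
and $\sum_n\langle f_n,x_n\rangle$ converges for every $f$ of finite $2$-variation.
\end{lemma}

\begin{proof}
Fix a partition of $(0,N]$ into intervals $J=(s,t]$. Every $f$ supported in $(0,N]$ satisfies
\begin{equation}\label{concat}
\|f\|_{2\var}^2\le\sum_J\ \max_{a\le b,\ a,b\in J}\Big(2\|f_a\|^2+\|f\|^2_{2\var,[a,b]}+2\|f_b\|^2\Big).
\end{equation}
Indeed, given an increasing sequence of indices, let $a$ and $b$ be the first and last of them in $J$. Then apply $\|y-z\|^2\le2\|y\|^2+2\|z\|^2$ to each step that leaves an interval of the partition.

Take $f_n=X_t-X_s$ for $n\in J$, and let $S=\sum_J\|X_t-X_s\|^2$. Then $\sum_n\langle f_n,x_n\rangle=S$, and $\|f\|^2_{2\var}\le4S$ by (\ref{concat}). This gives the first inequality.

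For the area, choose a linear functional $\ell_J$ of norm at most one with $\ell_J(A(X)(s,t))=\|A(X)(s,t)\|$. There is an antisymmetric operator $T_J$ on $\V$, with $\|T_J\|\le1$, such that $\frac12\ell_J([y,z])=\langle T_Jy,z\rangle$. Take
\[
f_n=T_J\Big(X_n-\frac{X_s+X_t}2\Big),\qquad n\in J .
\]
Since $\langle T_Jy,y\rangle=0$ for all $y$,
\[
\sum_{n\in J}\langle f_n,x_n\rangle=\sum_{n\in J}\langle T_J(X_{n-1}-X_s),x_n\rangle=\|A(X)(s,t)\| .
\]
For $a\le b$ in $J$, write $p=X_a-X_s$, $q=X_b-X_a$ and $r=X_t-X_b$. Then $f_a=\frac12T_J(p-r-q)$ and $f_b=\frac12T_J(p-r+q)$. By the parallelogram law, the bracket in (\ref{concat}) is at most
\begin{align*}
\|p-r\|^2+\|q\|^2+\|X\|^2_{2\var,[a,b]}
&\le2\big(\|p\|^2+\|X\|^2_{2\var,[a,b]}+\|r\|^2\big)\\
&\le2\|X\|^2_{2\var,[s,t]}.
\end{align*}
So $\|f\|_{2\var}\le\sqrt2\|X\|_{2\var}$, which gives the second inequality.

Finally let $f$ have finite $2$-variation. Both $f$ and $X$ converge, so after subtracting a constant we may assume $f_n\to0$. Then
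\[
\|f1_{(a,b]}\|^2_{2\var}\le\|f\|^2_{2\var,[a,\infty)}+2\sup_{n>a}\|f_n\|^2\longrightarrow0\qquad(a\to\infty),
\]
so the series satisfies Cauchy's criterion.
\end{proof}

\begin{notation}
In the next three lemmas $c=(c_1,\dots,c_N)$ has positive entries. Let $D$ be the diagonal matrix with these entries, and let $s_n=1_{(0,n]}\in\R^N$. For a probability vector $m=(m_1,\dots,m_N)$ put
\[
K_m:=\sum_{n=1}^Nm_n(Ds_n)(Ds_n)^{\top},\qquad\tau:=\max_m\tr K_m^{1/2}.
\]
Fix a maximizer $m$ and write $K=K_m$.
\end{notation}

\begin{lemma}\label{lemMax}
All $m_n$ are positive, $K$ is positive definite, and
\[
s_n^\top DK^{-1/2}Ds_n=\tau,\qquad1\le n\le N.
\]
\end{lemma}

\begin{proof}
The vectors $Ds_n$ form a basis. So for the uniform probability vector $\bar m$ we have $K_{\bar m}\ge\eta I$ with $\eta>0$. If some $m_n$ vanished, $K$ would have a zero eigenvalue. Comparing eigenvalues, we would get
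\[
\tr K_{(1-\epsilon)m+\epsilon\bar m}^{1/2}\ge\sqrt{1-\epsilon}\,\tau+\sqrt{\epsilon\eta}>\tau
\]
for small $\epsilon>0$, which is impossible. Thus $m$ is an interior maximum and $K$ is invertible. The partial derivatives
\[
\frac{\partial}{\partial m_n}\tr K_m^{1/2}=\frac12s_n^\top DK^{-1/2}Ds_n
\]
are therefore all equal. Their average with weights $m_n$ is $\frac12\tr(K^{-1/2}K)=\tau/2$.
\end{proof}

\begin{lemma}\label{lemRoot}
The matrix $B:=\tau^{-1}DK^{-1/2}D$ has non-positive off-diagonal entries and non-negative row sums.
\end{lemma}

\begin{proof}
With the convention $f_{N+1}=0$, the coordinates of $f\in\R^N$ in the basis $\{s_n\}$ are $f_n-f_{n+1}$. Hence the inverse $\Delta$ of $\sum_nm_ns_ns_n^\top$ is given by
\[
f^\top\Delta f=\sum_{n=1}^N\frac{(f_n-f_{n+1})^2}{m_n}.
\]
It has non-positive off-diagonal entries and non-negative row sums. So $K^{-1}=D^{-1}\Delta D^{-1}$ has non-positive off-diagonal entries, and $K^{-1}c\ge0$ coordinatewise.

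Take $\lambda>\|K^{-1}\|$ and write $K^{-1}=\lambda(I-P)$. The symmetric matrix $P$ has spectrum in $(0,1)$ and non-negative entries, and $Pc\le c$. Hence $P^kc\le c$ for all $k$. In the expansion $1-\sqrt{1-z}=\sum_{k\ge1}\beta_kz^k$, the $\beta_k$ are positive and sum to one. Therefore
\[
K^{-1/2}=\sqrt\lambda\sum_{k\ge1}\beta_k(I-P^k).
\]
This matrix has non-positive off-diagonal entries, and $K^{-1/2}c\ge0$. The vector of row sums of $B$ is $\tau^{-1}DK^{-1/2}c$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lemChain}
For every $\V$-valued sequence $f$ supported in $(0,N]$,
\[
\sum_{i,j=1}^NB_{ij}\langle f_i,f_j\rangle\le\|f\|_{2\var}^2 .
\]
\end{lemma}

\begin{proof}
Put $w_{ij}=-B_{ij}$ for $i<j\le N$, and $w_{i,N+1}=\sum_jB_{ij}$. These numbers are non-negative by Lemma \ref{lemRoot}, and since $f_{N+1}=0$,
\begin{equation}\label{form}
\sum_{i,j=1}^NB_{ij}\langle f_i,f_j\rangle=\sum_{1\le i<j\le N+1}w_{ij}\|f_i-f_j\|^2 .
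\end{equation}
Lemma \ref{lemMax} says that $s_n^\top Bs_n=1$. By (\ref{form}) this means
\[
\sum_{i\le n<j}w_{ij}=1,\qquad1\le n\le N .
\]
Let $q_n=\sum_{j>n}w_{nj}$. The case $n=1$ gives $q_1=1$. Subtracting consecutive equations gives $q_n=\sum_{i<n}w_{in}$ for $2\le n\le N$. For these $n$ we have $2q_n=B_{nn}>0$.

Consider the Markov chain which starts at $1$, jumps from $i$ to $j>i$ with probability $w_{ij}/q_i$, and stops at $N+1$. By induction on $i$, it visits $i\le N$ with probability $q_i$. So it makes the jump from $i$ to $j$ with probability $w_{ij}$. If $k_0<\dots<k_r$ is its trajectory, the right side of (\ref{form}) equals
\[
\E\sum_{l=1}^r\|f_{k_l}-f_{k_{l-1}}\|^2\le\|f\|^2_{2\var}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}]
By monotone convergence and removal of zeros, it suffices to prove (\ref{identity}) for $c=(c_1,\dots,c_N)$ with positive entries. Let matrices act on $\V^N$ in the natural way. For $f$ supported in $(0,N]$, Lemma \ref{lemChain} gives
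\[
\Big|\sum_n\langle f_n,x_n\rangle\Big|=\big|\langle B^{1/2}f,B^{-1/2}x\rangle\big|\le\|f\|_{2\var}\langle B^{-1}x,x\rangle^{1/2}.
\]
Here $x_n=c_nu_n(\omega)$ and $B^{-1}=\tau D^{-1}K^{1/2}D^{-1}$. Thus, for every $\omega$,
\[
\|X(\omega)\|^2_{U^2}\le\tau\sum_{i,j}(K^{1/2})_{ij}\langle u_i(\omega),u_j(\omega)\rangle .
\]
Integrating, we get $\int\|X\|_{U^2}^2d\mu\le\tau\tr K^{1/2}=\tau^2$. By (\ref{sup}), also $M(c)\le\tau$.

Conversely, let $\nu$ be a random index with law $m$, and put
\begin{equation}\label{extremal}
(u_1,\dots,u_N)^\top:=K^{-1/2}Ds_\nu .
\end{equation}
The Gram matrix of this real system is $K^{-1/2}KK^{-1/2}=I$, so it is orthonormal. By Lemma \ref{lemMax}, $X_\nu=s_\nu^\top DK^{-1/2}Ds_\nu=\tau$ everywhere. The system can be realized on $[0,1]$, so $M(c)=\tau$. Multiplying it by a unit vector of $\V$ and using (\ref{sup}), we obtain (\ref{identity}).

The upper bounds in (\ref{twovar}) and (\ref{rough}) now follow from Lemma \ref{lemPath}. The lower bounds follow from $\sup_n\|X_n\|\le\|X\|_{2\var}$.
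\end{proof}

\begin{remark}\label{remExt}
By (\ref{extremal}), every finite sequence $c$ admits a real orthonormal system on a finite probability space and a random index $\nu$ with $X_\nu=M(c)$ everywhere. At indices with $c_n=0$ one uses additional independent signs.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmEq}]
Theorem \ref{thmU} shows that (i) implies (ii). By Lemma \ref{lemPath}, (ii) implies (iii) and the last assertion. Paths of finite $2$-variation converge, so (iii) implies (iv). The equivalence of (iv) and (v) is Paszkiewicz's theorem \cite{Pa}, in the form stated in \cite{Be}; it is not used elsewhere in this paper.

It remains to see that (iv) implies (i), which is Tandori's theorem. Suppose $M(c)=\infty$. By the triangle inequality every tail of $c$ has infinite Tandori norm. So $c$ can be cut into consecutive finite blocks, each of Tandori norm at least $1$. On each block take the system of Remark \ref{remExt}, multiplied by a random sign, with all systems and signs independent. Together they form an orthonormal system, which can be realized on $[0,1]$. Its partial sums oscillate by at least $1$ on every block, so (iv) fails.
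\end{proof}

\begin{proof}[Proof of Corollary \ref{corMR}]
This is the classical dyadic argument. Let $E_k=\{2^k,\dots,2^{k+1}-1\}$ and $\sigma_k=\sum_{n\in E_k}c_n^2$ for $k\geq0$. Let $\mathcal D_k$ be the family of proper dyadic subintervals of $E_k$, and write $x(I)=\sum_{n\in I}x_n$. For some $k$, the set $(0,n]$ is the disjoint union of $E_0,\dots,E_{k-1}$ and at most $k$ members of $\mathcal D_k$. So, for a real system,
\[
\sup_n|X_n|\le\sum_k|x(E_k)|+\Big(\sum_kk\sum_{I\in\mathcal D_k}x(I)^2\Big)^{1/2}.
\]
Hence $M(c)\le\sum_k\sigma_k^{1/2}+(\sum_kk^2\sigma_k)^{1/2}$. The second term is at most $W(c)^{1/2}$. The first is at most $(2W(c))^{1/2}$ by Cauchy--Schwarz, because
\[
\sum_{k\ge0}(\log_2(2^k+1))^{-2}\le1+0.4+0.19+\sum_{k\ge3}k^{-2}<2 .
\]
Finally $(4+2\sqrt2)(1+\sqrt2)^2=20+14\sqrt2<40$.
\end{proof}

\section{Optimality of the space $U^2$}

Let $\mathcal P_N$ be the finite dimensional space of paths $Y\in\mathcal P$ with $Y=Y^N$. Throughout this section $\cN$ is parametrisation free.

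\begin{lemma}\label{lemDom}
If $\kappa(\cN)<\infty$, then $\cN\le\kappa(\cN)\|\cdot\|_{U^2}$ on $\mathcal P$.
\end{lemma}

\begin{proof}
Let $X\in\mathcal P_N$. By the Hahn--Banach theorem there is $f$ supported in $(0,N]$ such that
\[
\Lambda(Y):=\sum_{n=1}^N\langle f_n,Y_n-Y_{n-1}\rangle=\sum_{n=1}^N\langle f_n-f_{n+1},Y_n\rangle
\]
satisfies $\Lambda\le\cN$ on $\mathcal P_N$ and $\Lambda(X)=\cN(X)$. It suffices to show $\|f\|_{2\var}\le\kappa(\cN)$.

Let $1\le n_0<\dots<n_k\le N+1$. Put $a_j=f_{n_{j-1}}-f_{n_j}$ for $1\le j\le k$, and $a_j=0$ otherwise. Let $\varphi(n)$ be the number of $j\in\{0,\dots,k\}$ with $n_j\le\min(n,N)$. Then $a\circ\varphi\in\mathcal P_N$, and
\[
\sum_j\|a_j\|^2=\Lambda(a\circ\varphi)\le\cN(a)\le\kappa(\cN)\Big(\sum_j\|a_j\|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

Let $\tau_n$ be the Tandori norm of $n$ coefficients equal to $1$. There is an absolute $\delta>0$ with
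\begin{equation}\label{taun}
\delta\sqrt n\log_2(n+1)\le\tau_n\le3\sqrt n\log_2(n+1).
\end{equation}
The lower bound is Menshov's \cite{Me} (see also \cite{KS}), and the upper bound follows from Corollary \ref{corMR}. The next lemma makes an orthogonal series imitate a prescribed path.

\begin{lemma}\label{lemImit}
Let $a\in\mathcal P$ satisfy $\sum_j\|a_j\|^2=1$ and $a_j=0$ for $j\ge k$, and let $L>k$. For every $n$ there is an $\R^d$-valued orthonormal system of $Ln$ functions whose partial sum process, with all coefficients equal to $1$, satisfies
\[
\|\cN(X)\|_{L^2}\ge\sqrt{L-k}\;\tau_n\,\cN(a)-C'\sqrt n ,
\]
where $C'$ does not depend on $n$.
\end{lemma}

\begin{proof}
Take $u=(u_1,\dots,u_n)$ and $\nu$ from Remark \ref{remExt}, so that $\sum_{i\le\nu}u_i=\tau_n$. By Bessel's inequality, $\bar u=\E u$ has Euclidean norm at most $1$. With an independent sign $\varepsilon$, put $v=u-\bar u+\varepsilon\bar u$. Then $v_1,\dots,v_n$ are orthonormal with mean zero, and $|\sum_{i\le\nu}v_i-\tau_n|\le2\sqrt n$.

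Let $(v^l,\nu^l)$, $1\le l\le L$, be independent copies of $(v,\nu)$. Let $r$ be independent of them and uniform on $\{0,\dots,L-1\}$. The functions
\[
\tilde u_{(l-1)n+i}:=\sqrt L\;v_i^l\;a_{(l-r)\bmod L},\qquad1\le l\le L,\quad1\le i\le n,
\]
are orthonormal. Let $X$ be their partial sum process.

The event $r\le L-k$ has probability at least $(L-k)/L$. On it, define $\varphi(0)=0$, $\varphi(j)=(r+j-1)n+\nu^{r+j}$ for $1\le j\le k$, and $\varphi(j)=\varphi(k)$ for $j>k$. Then $X\circ\varphi=\sqrt L\,\tau_na+e$, where $e\in\mathcal P_k$ and
\[
\max_j\|e_j\|\le Z:=\sqrt L\Big(2\sqrt n+\sum_{l=1}^L\Big|\sum_{i=1}^nv_i^l\Big|\Big).
\]
On $\mathcal P_k$, the seminorm $\cN$ is at most a constant $C''$ times the uniform norm. So on this event $\cN(X)\ge\sqrt L\,\tau_n\cN(a)-C''Z$. Since $\|Z\|_{L^2}\le\sqrt L(L+2)\sqrt n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmOpt}]
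If $\kappa(\cN)<\infty$, Lemma \ref{lemDom} and Theorem \ref{thmU} give (\ref{NM}) with $C=\kappa(\cN)$.

Conversely, suppose that (\ref{NM}) holds with a finite $C$ for all finite sequences of ones. Take $a,k,L$ as in Lemma \ref{lemImit}. Then
\[
C\tau_{Ln}\ge\sqrt{L-k}\,\tau_n\cN(a)-C'\sqrt n .
\]
By (\ref{taun}), $\sqrt n/\tau_n\to0$. Also $\liminf_n\tau_{Ln}/\tau_n\le\sqrt L$, since otherwise $L^{-j/2}\tau_{L^j}$ would grow geometrically in $j$, contrary to (\ref{taun}). Hence $C\ge\sqrt{1-k/L}\,\cN(a)$. Letting $L\to\infty$ and varying $a$, we get $C\ge\kappa(\cN)$.

For a sequence of ones, $W(c)^{1/2}\le M(c)/\delta$ by (\ref{taun}). So the inequality with $CW(c)^{1/2}$ on the right forces $\kappa(\cN)\le C/\delta$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corRad}]
The upper bound is contained in Theorem \ref{thmU}. Pisier \cite{Pi} proved that the dual of the James space has cotype $2$. That is, for eventually constant real paths $Y^{(i)}$,
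\[
\sum_i\|Y^{(i)}\|_{U^2}^2\le C_1\,\E\Big\|\sum_i\varepsilon_iY^{(i)}\Big\|^2_{U^2}.
\]
By the Maurey--Pisier theorem for spaces of finite cotype \cite[Chapter 9]{LT}, the right side changes by at most a constant factor, in either direction, when the signs are replaced by independent standard Gaussian variables $g_i$.

We may assume $c=(c_1,\dots,c_N)$ with positive entries. Let $X^{(i)}$ be the partial sum path of the system (\ref{extremal}) on the event $\nu=i$, and put $G=\sum_ig_i\sqrt{m_i}\,X^{(i)}$. By orthonormality, the increments of $G$ are $c_ng_n'$ with independent standard Gaussian $g_n'$. Using the comparison of averages twice,
\[
M(c)^2\le\sum_im_i\|X^{(i)}\|^2_{U^2}\le C_2\,\E\|G\|^2_{U^2}\le C_3\,\E\|R\|^2_{U^2}.
\]

Now let $M(c)=\infty$, so that $\E\|R^N\|_{U^2}^2\to\infty$. The $L^4$ and $L^2$ norms of $\|R^N\|_{U^2}$ are comparable by Kahane's inequality \cite[Chapter 4]{LT}. By the Paley--Zygmund inequality, $\|R^N\|^2_{U^2}$ exceeds half its mean with probability bounded away from zero. So the tail event $\|R\|_{U^2}=\infty$ has positive probability, hence probability one.
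\end{proof}

\section{Proof of Theorem \ref{thmH}}

As in \cite{LL} and \cite{LY}, we sum squared maximal functions over a tree of intervals. Here the tree is balanced by the weights $c_n^2$, a device familiar from binary search trees.

\begin{proof}
We may assume $c=(c_1,\dots,c_N)$ with positive entries. For $I=(s,t]$ write $A(I)=A(X)(s,t)$, $\sigma(I)=\sum_{n\in I}c_n^2$, and
\[
F(I)=\|X\|^2_{2\var,[s,t]}+\|A(X)\|_{1\var,[s,t]},\qquad O(I)=\max_{s\le a\le b\le t}\|X_b-X_a\| .
\]
Choose $k\in I$ so that $I_-=(s,k-1]$ and $I_+=(k,t]$, which may be empty, satisfy $\sigma(I_\pm)\le\sigma(I)/2$.

In any partition of $I$ into intervals, exactly one interval $J$ contains $k$, and the others lie in $I_-$ or $I_+$. Let $J_\pm=J\cap I_\pm$. With $x(J)=\sum_{n\in J}x_n$, we have $\|x(J)\|\le O(I)$ and
\[
A(J)=A(J_-)+A(J_+)+\tfrac12[x(J_-),x_k]+\tfrac12[x(J_-)+x_k,x(J_+)] .
\]
Each of the last two terms has norm at most $O(I)^2$. Therefore
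\[
F(I)\le F(I_-)+F(I_+)+3O(I)^2 .
\]

Iterate this from $I=(0,N]$ until all intervals are empty. An index $n$ lies in at most $1+\log_2(\sigma(c)/c_n^2)$ of the intervals produced. The Hardy property gives $\int O(I)^2d\mu\le C\sigma(I)$ for each of them, and summing proves the first inequality.

Since $\sum_n\frac1{n(n+1)}=1$, Jensen's inequality gives $\cH(c)\le\sum_nc_n^2\log_2(n(n+1))$ for every $c\in\ell^2$. This proves the second inequality.
\end{proof}

\section{Example of a system with the Hardy property and infinite $2$-variation}

The Dirichlet kernel gives the lower bound for the $2$-variation of Fourier series (see \cite{LL} and \cite{OSTTW}). We use its continuous analogue, sampled at frequencies adapted to $c$. We need the Carleson--Hunt inequality on the line \cite{Ca,Hu}: for $g\in L^2(\R)$,
\begin{equation}\label{CH}
\int_\R\sup_{a<b}\Big|\int_a^bg(y)e^{2\pi i\xi y}dy\Big|^2d\xi\le C_0\|g\|_{L^2}^2 .
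\end{equation}

\begin{lemma}\label{lemBlock}
Let $c=(c_1,\dots,c_N)$ have positive entries. There is a complex valued orthonormal system on a probability space, with the Hardy property with constant $C_0$, such that almost surely
\[
\|X\|^2_{2\var}\ge\frac{\cH(c)-16\sigma(c)}{2\pi^2}.
\]
\end{lemma}

\begin{proof}
By homogeneity let $\sigma(c)=1$. Put $t_n=\sum_{k\le n}c_k^2$, $I_n=[t_{n-1},t_n]$, and
\[
u_n(\xi)=\frac1{c_n}\int_{I_n}e^{2\pi i\xi y}dy,\qquad\xi\in\R .
\]
This system is orthonormal by Plancherel's theorem, and has the Hardy property with constant $C_0$ by (\ref{CH}). Write $V(\xi)=\|X(\xi)\|_{2\var}$.

Call a closed dyadic interval $Q\subseteq[0,1]$ \emph{split} if it is contained in no $I_n$. Call it \emph{good} if its first and last closed quarters each contain one of $t_0,\dots,t_N$. A dyadic interval which meets the interior of $I_n$ and is longer than $c_n^2$ is split. So each interior point of $I_n$ lies in at least $\log_2(1/c_n^2)$ split intervals, and $\sum_{Q\text{ split}}|Q|\ge\cH(c)$.

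If $Q$ is split and not good, one of its quarters lies in some $I_n$. Then $|Q|\le4c_n^2$, and an endpoint of $I_n$ is interior to $Q$. For given $n$ there are at most two such $Q$ of each length, so their total length is at most $16c_n^2$. Hence
\[
\sum_{Q\text{ good}}|Q|\ge\cH(c)-16 .
\]

A good interval of length $h$ contains points $t_a<t_b$ with $h/2\le t_b-t_a\le h$. For $\frac1{4h}\le|\xi|<\frac1{2h}$,
\[
|X_b(\xi)-X_a(\xi)|=\frac{|\sin\pi\xi(t_b-t_a)|}{\pi|\xi|}\ge\frac h\pi .
\]
On this set of $\xi$, $V^2$ is thus at least $h^2/\pi^2$ times the number of good intervals of length $h$. The set has measure $1/(2h)$, and different dyadic $h$ give disjoint sets. Therefore $\|V\|_{L^2}^2\ge(\cH(c)-16)/(2\pi^2)$.

Finally, $V\in L^2$ and $V>0$ almost everywhere. Pass to the probability measure $V^2d\xi/\|V\|_{L^2}^2$ and the functions $u_n\|V\|_{L^2}/V$. Orthonormality and the Hardy constant are preserved, and the $2$-variation becomes the constant $\|V\|_{L^2}$.
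\end{proof}

\begin{proof}[Proof of Example \ref{exH}]
First let all $c_n$ be positive. For each $k$ we have $\cH(c_k,\dots,c_N)\to\infty$ as $N\to\infty$. So $c$ can be cut into consecutive finite blocks, each satisfying $\cH\ge16\sigma+2\pi^2$. On each block take the system of Lemma \ref{lemBlock}, multiplied by a random sign, with all systems and signs independent. The union is orthonormal. Almost surely each block contributes at least $1$ to $\|X\|^2_{2\var}$, which is therefore infinite.

To check the Hardy property, let $a\in\ell^2$. A sum of $a_nu_n$ over an interval consists of a run of complete blocks and at most two pieces, each within one block. The supremum over pieces within one block has $L^2$ norm at most $\sqrt{C_0}\|a\|_2$, by summing squares over the blocks. The block sums are independent and centred, so by Doob's inequality the supremum over runs has $L^2$ norm at most $4\|a\|_2$. The Hardy constant is thus at most $(2\sqrt{C_0}+4)^2$.

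If some $c_n$ vanish, apply the construction to the non-zero coefficients and put further independent signs at the remaining indices. This preserves orthonormality and, by Doob's inequality again, the Hardy property.
\end{proof}

\end{document}
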